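# Kinetic description of speckle chaos in nonlinear disordered media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the state that a multiple-scattering speckle pattern reaches after losing stability in a three-dimensional medium with instantaneous Kerr nonlinearity. We use the kinetic approximation and treat the wide-band instability, which governs samples with $L/l\ll k_0l$. At a relative distance $\eta\ll1$ above threshold, the unstable band ends at $\Omega_{\max}=\eta\omega_0$. The spontaneous fluctuations saturate at an explicit amplitude, with an exponential spectrum of width $\Omega_{\max}/3$. The amplitude equation drives every regular seed to this spectrum. The Lyapunov exponent of the saturated state is $(1+\sqrt5)/6$ times the growth rate of the initial instability, whatever the sample shape and illumination. At any distance from threshold, every stationary state with a continuous spectrum has a positive Lyapunov exponent.

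---

A coherent wave of wavenumber $k_0$ forms a speckle pattern in a disordered sample whose size $L$ and mean free path $l$ satisfy $1/k_0\ll l\ll L$. If the refractive index depends on intensity, the pattern acts back on the wave. Spivak and Zyuzin [1] showed that this feedback can make the pattern arbitrarily sensitive to the disorder. Skipetrov and Maynard [2] predicted spontaneous fluctuations and estimated the long-time limit of their correlation function, leaving its time dependence open. Speckle instabilities have since been seen in simulations of nonlinear point scatterers [3] and in experiment [4].

The dynamics was addressed by Skipetrov through a linearized Langevin equation. Reference [5] treats the feedback due to long-range intensity correlations and finds a band of slow unstable excitations. Reference [6] adds the short-range correlations, which dominate for $L/l\ll k_0l$. They produce a second, wide-band instability, for which that theory gives $\Omega_{\max}=\infty$. Both papers note that linearized equations cannot fix the amplitude of the fluctuations. Both infer chaos from the instability of the static pattern, which does not decide whether the state finally reached is chaotic.

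Here we solve the nonlinear problem near the onset of the wide-band instability. We obtain a finite $\Omega_{\max}$, the amplitude and spectrum of the saturated fluctuations, and the Lyapunov exponent of the saturated state, all with their numerical coefficients. To our knowledge these have not been found before. The starting point is a kinetic equation of the type developed for disordered Bose gases [7,8], derived at the usual level of transport theory. The statements about its stationary states and their Lyapunov exponents are then proved from it.

We use the model of Ref. [5],

$$
\Big\{\nabla^2-\frac1{c^2}\frac{\partial^2}{\partial t^2}\big[1+\varepsilon(\mathbf r)+\varepsilon_2|\psi|^2\big]\Big\}\psi=J_0(\mathbf r)e^{-i\omega_0t},\tag{1}
$$

with $\langle\varepsilon(\mathbf r)\varepsilon(\mathbf r')\rangle=4\pi\delta(\mathbf r-\mathbf r')/(k_0^4l)$, $k_0=\omega_0/c$, and harmonic generation neglected. The sample is bounded and connected, with a smooth open boundary. Let $I(\mathbf r)$ be the mean intensity in the linear medium, a positive harmonic function. We write $D=cl/3$ and denote by $\Delta n$ the typical value of $|\varepsilon_2|I/2$.

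Let $N(\mathbf r,x,t)$ be the density of wave action, in units of intensity, at the detuning $x=\Omega/\omega_0=(\omega-\omega_0)/\omega_0$. With $N_i=N(\mathbf r,x_i,t)$, and similarly for other functions of $x$, it obeys (Appendix A)

$$
\partial_tN_1=d_1D\nabla^2N_1-\gamma_1N_1+\rho_1\!\int\! d\mu\,N_2N_3N_4,\qquad
\gamma_1=\int\! d\mu\,(2\rho_3N_2N_4-\rho_2N_3N_4),\tag{2}
$$

$$
d\mu=\kappa\,\big(1+\min_{1\le i\le4}x_i\big)\,\delta(x_1+x_2-x_3-x_4)\,dx_2dx_3dx_4.\tag{3}
$$

Here $\kappa=\pi\omega_0\varepsilon_2^2/2$, $\rho=(1+x)^2$ and $d=(1+x)^{-4}$. On the boundary $N=I\delta(x)$. Since diffusion cannot describe all frequencies, we restrict the four detunings to a fixed band $|x|\le x_c<1$. The cutoff drops out of the leading-order results.

To test for chaos, we compare two nearby solutions of Eq. (1) in the same sample. The spectrum $\Delta$ of their difference vanishes on the boundary and obeys

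$$
\partial_t\Delta_1=\mathcal L\Delta_1\equiv d_1D\nabla^2\Delta_1-\gamma_1\Delta_1+\rho_1\!\int\! d\mu\,(\Delta_2N_3N_4+N_2\Delta_3N_4+N_2N_3\Delta_4).\tag{4}
$$

Equations of this kind are known in the theory of many-body chaos [9]. We define the Lyapunov exponent $\lambda$ of a stationary $N$ through the mean square separation, so that $2\lambda$ is the top of the spectrum of $\mathcal L$.

The static speckle pattern is the solution $N=I\delta(x)$. Its stability is controlled by the lowest eigenvalue $\kappa_c$ and the positive eigenfunction $\phi$ of

$$
-D\nabla^2\phi=2\kappa_cI^2\phi,\qquad \phi|_{\rm boundary}=0,\qquad 3\!\int\! I\phi^3d^3r=2\!\int\! I^2\phi^2d^3r.\tag{5}
$$

The last condition fixes the normalization. We put

$$
\eta=\kappa/\kappa_c-1,\qquad \Gamma=2\kappa_c\int I^2\phi^2d^3r\Big/\int\phi^2d^3r\sim D/L^2 .
$$

The threshold $\eta=0$ has the known scaling $\Delta n^2k_0l(L/l)^2\sim1$ [2,6]. Sidebands at $\pm x$ grow if and only if (Appendix B)

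$$
(1+\eta)h(x)>1,\qquad h(x)=(1-|x|)(1-x^2)(1-x^4).\tag{6}
$$

To leading order in $\eta$, the edge of the unstable band and the growth rate $\Lambda$ of the sideband amplitude are

$$
\Omega_{\max}=\eta\omega_0,\qquad \Lambda=\tfrac12\Gamma(\eta-|x|),\qquad\Lambda_{\max}=\tfrac12\Gamma\eta.\tag{7}
$$

The cusp of $h$ at $x=0$ has a simple origin. Converting two waves at $\omega_0$ into a pair at $\omega_0\pm\Omega$ requires a wavevector transfer between $|\Omega|/c$ and $2k_0-|\Omega|/c$. The available phase space therefore shrinks linearly with $|\Omega|$. A theory restricted to $\Omega\ll c/l$, such as that of Ref. [6], cannot see this effect.

Consider now the saturation. We write $N=I_s(\mathbf r)\delta(x)+m(\mathbf r,x)$, where $I_s$ is the intensity of the static part of the field. To leading order in $\eta$, $m=\phi(\mathbf r)a(y,s)$, with $y=x/\eta$, $s=\eta\Gamma t$ and $a$ even in $y$. The amplitude obeys

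$$
\partial_sa=(1-|y|-2M)\,a+a*a,\qquad M=\int a\,dy,\tag{8}
$$

where $*$ denotes convolution. No parameter is left in this equation. Since $e^{-3|y|}*e^{-3|y|}=(\frac13+|y|)e^{-3|y|}$, it has the stationary solution $a_0=e^{-3|y|}$, with $M=2/3$. The saturated spectrum is thus

$$
\boxed{\,m(\mathbf r,\Omega)=\phi(\mathbf r)\left[e^{-3|\Omega|/\Omega_{\max}}+O(\eta)\right].\,}\tag{9}
$$

Appendix B proves that, for small $\eta>0$, the full Eq. (2) has a locally unique nonnegative stationary solution of this form. The height of this pedestal does not vanish at threshold: its weight $2\eta\phi/3$ grows only through its width. A frequency-independent gain would give $M=1$ and overestimate the weight by a factor $3/2$.

The field correlation function follows by Fourier transformation. The variance of the temporal intensity fluctuations then follows from Gaussian statistics. To first order in $\eta$,

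$$
\big|\langle\psi(t+\tau)\psi^*(t)\rangle\big|=I-\frac{2\eta\phi}{3}\,\frac{\tau^2}{\tau^2+\tau_c^2},\qquad
\Big\langle\big(|\psi|^2-\overline{|\psi|^2}\big)^2\Big\rangle=\frac43\,\eta I\phi,\tag{10}
$$

where $\tau_c=3/\Omega_{\max}$ and the bar denotes a time average.

For a sphere of radius $L$ with uniform $I$, the geometry used in Ref. [5], the threshold is $\Delta n^2k_0L^2/l=\pi/12$ and $\Gamma=\pi^2D/L^2$. The profile is $\phi=\phi_0\sin(\pi r/L)/(\pi r/L)$, with

$$
\phi_0=\frac{4\pi I}{3[3\,\mathrm{Si}(\pi)-\mathrm{Si}(3\pi)]}\simeq1.08\,I .
$$

The rms intensity fluctuation at the center is therefore $1.20\sqrt\eta\,I$.

Equation (8) also selects this state dynamically. The family $a=Ae^{-|y|/W}$, for which $M=2AW$, is invariant. On it Eq. (8) becomes the Lotka–Volterra system

$$
\dot M=M(1-M-W),\qquad\dot W=W(M/2-W).\tag{11}
$$

Appendix C proves that *every even, positive, integrable seed with bounded $\partial_y\ln a$ converges to $a_0$ exponentially fast.*

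The Fourier transform of the stationary Eq. (8) is the solitary-wave equation of Benjamin and Ono, whose Lorentzian solution [10] is known to be unique [11]. This is the Lorentzian in Eq. (10). Related balances between gain and four-wave mixing, with a parabolic gain curve in place of the cusp, give hyperbolic-secant lines in parametric turbulence and in fiber lasers [12].

We turn to chaos, first at arbitrary $\eta$. Let $N$ be a stationary solution of Eq. (2) whose continuous part $m\ge0$ is square integrable and nonzero. By the symmetry of the kernel in Eq. (3), $\mathcal L$ acting on continuous spectra is self-adjoint with the weight $1/\rho$. Take the trial function $|x|N=|x|m$. Subtracting $|x_1|$ times the stationary Eq. (2) from Eq. (4) gives

$$
\mathcal L(|x|N)_1=\rho_1\int d\mu\,N_2N_3N_4\,(|x_2|+|x_3|+|x_4|-|x_1|).
$$

The variational principle then yields

$$
2\lambda\ \ge\ \frac{\int d^3r\,dx_1\,d\mu\;N_1N_2N_3N_4\,|x_1|\,(|x_2|+|x_3|+|x_4|-|x_1|)}{\int d^3r\,dx\;x^2m^2/\rho}\ >\ 0.\tag{12}
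$$

The integrand is nonnegative because $x_1=x_3+x_4-x_2$. It is positive on a set of positive measure, where all four detunings lie near a nonzero density point of $\{m>0\}$. *Every such state is therefore chaotic.* The argument is the kinetic counterpart of the time-translation argument used for random neural networks [13].

Near threshold $\lambda$ can be found exactly. On the state (9), Eq. (4) with $\Delta=\phi(\mathbf r)b(y)$ reduces to

$$
\partial_sb=-\big(\tfrac13+|y|\big)b+2a_0*b.\tag{13}
$$

Using $a_0*(|y|a_0)=(\frac1{18}+\frac{|y|}6+\frac{y^2}2)a_0$, one finds that the right side maps $(\sigma+3|y|)a_0$ to $(\frac{\sigma+1}3+\sigma|y|)a_0$. This is an eigenfunction, with eigenvalue $\sigma/3$, if $\sigma^2=\sigma+1$. For $\sigma=(1+\sqrt5)/2$ it is positive. Since the convolution kernel is positive, it belongs to the top of the spectrum. The same eigenvalue is known from the stability theory of the Benjamin–Ono soliton [14]. With the error estimate of Appendix B,

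$$
\boxed{\,\lambda=\frac{1+\sqrt5}{12}\,\Gamma\eta+O(\eta^2)=\frac{1+\sqrt5}{6}\,\Lambda_{\max}+O(\eta^2).\,}\tag{14}
$$

Linear stability analysis thus overestimates the Lyapunov exponent by a universal factor of about $1.85$. The exponents introduced in Ref. [5] through $\Omega_{\max}\propto\eta^\alpha$ and $\Lambda_{\max}\propto\eta^\beta$ are $\alpha=\beta=1$ for this transition, in any geometry. The predictability time $1/\lambda$ exceeds the correlation time $\tau_c$ by a large factor of order $k_0l(L/l)^2$.

Equations (2) and (4) assume weak nonlinearity, $\Delta nk_0l\ll1$, and omit the long-range feedback. The relative weight of that feedback is at most of order $L/(k_0l^2)$ [6], and it must be small compared with $\eta$. The near-threshold results therefore apply when

$$
(k_0l)^{1/2}\ll L/l\ll k_0l,\qquad L/(k_0l^2)\ll\eta\ll1.\tag{15}
$$

These conditions imply $\eta\gg1/(k_0l)$, so the rounding of the cusp by scattering is negligible. Rare long-lived modes [3] and a delayed nonlinear response are outside the model.

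For $L/l\gg k_0l$ the slow instability of Ref. [5] comes first. At the wide-band threshold its bandwidth is only about $(c/l)/(k_0l)^2$ [6]. We therefore expect it to broaden the central line while leaving the pedestal (9) intact for $\eta\gg1/(k_0l)$. We have not derived this extension, and Eq. (14) need not give the largest exponent there.

Finally, the correspondence with the nonlinear Schrödinger equation, valid for slow fluctuations [5], needs care here. For a white-noise potential the same calculation gives $h=(1+|x|)^{-1}(1-|x|)^{-1/2}$. This function has a cusp at $x=0$ too, but it exceeds 1 for $|x|>0.62$. The present scenario then requires that waves of low energy be removed.

## Appendix A: Derivation of Eqs. (2)–(4)

Write the Fourier components of the field as $\psi_{\mathbf k}=(\omega_k/\omega_0)^{1/2}u_{\mathbf k}$, with $\omega_k=ck$. Apart from elastic scattering, Eq. (1) gives, for resonant quartets,

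$$
i\dot u_1=\omega_1u_1+\sum_{\mathbf k_1+\mathbf k_2=\mathbf k_3+\mathbf k_4}T\,u_2^*u_3u_4,\qquad T=-\frac{\omega_0\varepsilon_2}{2}\prod_{i=1}^4\Big(\frac{\omega_i}{\omega_0}\Big)^{1/2}.\tag{A1}
$$

The mean nonlinear index only renormalizes $c$, and we drop it.

Let $u$ and $\tilde u$ be two solutions with the same spectrum $n$ and cross spectrum $\tilde n=\langle u\tilde u^*\rangle$. Then $\partial_t\tilde n_1=-i\sum T(X-X')$, where $X$ and $X'$ are the cumulants of $u_2^*u_3u_4\tilde u_1^*$ and $u_1\tilde u_2\tilde u_3^*\tilde u_4^*$. We differentiate these and factorize the sixth moments by the Gaussian rule, as in weak turbulence theory [15]. With $\varpi=\omega_1+\omega_2-\omega_3-\omega_4$,

$$
(\partial_t-i\varpi)X=2iTS,\qquad(\partial_t+i\varpi)X'=-2iTS,
$$

$$
S=\tilde n_2^*\tilde n_3\tilde n_4+\tilde n_1(n_3n_4-n_2n_4-n_2n_3).
$$

At long times the principal-value parts cancel, leaving

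$$
\partial_t\tilde n_1=4\pi\int\prod_{i=2}^4\frac{d^3k_i}{(2\pi)^3}\,T^2(2\pi)^3\delta(\mathbf k_1+\mathbf k_2-\mathbf k_3-\mathbf k_4)\,\delta(\varpi)\,S.\tag{A2}
$$

Elastic scattering is the same for both solutions and much faster than these collisions. It makes the spectra isotropic and, in the ladder approximation, adds the diffusion term [8]. For the disorder in Eq. (1) the mean free path is $l(\omega_0/\omega)^4$, which gives $d(x)$.

The average of $(2\pi)^3\delta(\mathbf k_1+\mathbf k_2-\mathbf k_3-\mathbf k_4)$ over directions is

$$
\int d^3R\prod_{i=1}^4\frac{\sin k_iR}{k_iR}=\frac{\pi^2\min_ik_i}{k_1k_2k_3k_4}\qquad(k_1+k_2=k_3+k_4).\tag{A3}
$$

To see this, note that the Fourier transform of the product of factors 1 and 3 is $\pi^2/(k_1k_3Q)$ for $|k_1-k_3|<Q<k_1+k_3$, and zero otherwise. The corresponding intervals for the pairs (1,3) and (2,4) overlap over a length $2\min_ik_i$. Parseval's identity then gives Eq. (A3).

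The denominator of Eq. (A3) cancels the frequency dependence of $T^2$. We multiply by the density of states $k_0^2\rho(x)/(2\pi^2c)$ and pass to the variable $x$. For $\tilde n=n$ this gives Eqs. (2) and (3).

A real $\tilde n$ stays real, and the spectrum of $u-\tilde u$ is then $2(n-\tilde n)$. Linearizing Eq. (A2) in this difference gives Eq. (4).

## Appendix B: Derivation of Eqs. (6)–(9) and (14)

Let $\mathcal A=-D\nabla^2$ with zero boundary values, $\check m(x)=m(-x)$, and $I_f=\int m\,dx$. Constants $C$ do not depend on $\eta$.

Insert $N=I_s\delta+m$ into Eq. (2). Among the collision terms linear in $m$, those that leave the frequency of the sideband unchanged cancel between gain and loss. What remains is

$$
\kappa I_s^2(1-|x|)\,[\rho(-x)m+\rho(x)\check m],\tag{B1}
$$

which is even in $x$. Split $q=d(x)m$ into even and odd parts $q_e$ and $q_o$. For $I_s=I$, expression (B1) equals $(1+\eta)\mathcal Gq$, where

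$$
\mathcal Gq=2\kappa_cI^2\big[h\,q_e+2x(1-|x|)(1-x^2)^2q_o\big].\tag{B2}
$$

Because $m$ and $\check m$ are coupled by positive coefficients, the leading growth rate at fixed $|x|$ is real, has a positive eigenvector, and increases with $\eta$. It vanishes when $\mathcal Aq=(1+\eta)\mathcal Gq$ has a positive solution. This requires $q_o=0$, $q_e\propto\phi$ and $(1+\eta)h=1$, which proves Eq. (6). First-order perturbation theory in $\eta$ and $x$, where terms odd in $x$ drop out, gives Eq. (7).

The collision integral conserves $\int N\,dx$, so a stationary state has $I_s=I-\int q\,dx$. After this substitution, let $(1+\eta)\mathcal N$ denote all terms nonlinear in $q$.

Each kernel in Eq. (2), including the band cutoff, differs from $\kappa$ by at most $C\sum|x_i|$. The sum runs over the three spectra that the kernel multiplies. With all kernels replaced by $\kappa$, the collision integral is $\kappa[N*N*\check N-(\int N\,dx)^2N]$. Its quadratic terms are

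$$
\kappa I\,[m*m+2m*\check m-2I_f(2m+\check m)].\tag{B3}
$$

For even $m$ they equal $3\kappa I(m*m-2I_fm)$.

The total intensity, the odd part of $m$ and the higher spatial modes all relax at rates of order $D/L^2\gg\eta\Gamma$. At leading order we may therefore set $m=\phi a$, multiply Eq. (2) by $\phi$ and integrate over $\mathbf r$. With the normalization (5) this gives Eq. (8). For time-dependent solutions we use this reduction as an asymptotic expansion. For the stationary state and its Lyapunov exponent we now bound the error.

For a function $f(\mathbf r,y)$ define

$$
[f](y)=\sup_{\mathbf r}\frac{|f|}{\phi},\qquad\|f\|_0=\int[f]\,dy+\sup_y[f],\qquad\|f\|_1=\|(1+|y|)f\|_0 .
$$

Convolution in $y$ is a bounded bilinear operation in both norms. By elliptic regularity and Hopf's lemma, $\phi\le CI$, and $\mathcal A^{-1}$ maps bounded functions to functions bounded by $C\phi$.

The stationary equation $\mathcal Aq=(1+\eta)(\mathcal Gq+\mathcal N)$ is equivalent to

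$$
q=\mathcal R\,[2\mathcal Gq+(1+\eta)\mathcal N/\eta],\qquad\mathcal R=\eta[\mathcal A-(1-\eta)\mathcal G]^{-1},\tag{B4}
$$

with $\mathcal R=0$ outside the band. The eigenvalue in Eq. (5) is simple and isolated. Also $h\ge0$ and $|x|\le1-h=|x|+O(x^2)$. Separating the pole that belongs to $\phi$ therefore gives, uniformly in $y$,

$$
\mathcal R=\frac{\Pi}{1+|y|}+O(\eta),\qquad \Pi f=\phi\,\frac{\int\phi f_e\,d^3r}{2\kappa_c\int I^2\phi^2d^3r}.\tag{B5}
$$

Since $\eta(1+|y|)\le C$ in the band, $\mathcal R$ is uniformly bounded from $\|\cdot\|_0$ to $\|\cdot\|_1$.

Each integration over $x$ supplies a factor $\eta$. The bracket in Eq. (B4) is thus a polynomial in $q$ with uniformly bounded coefficients. The cubic terms, the kernel errors and the difference $m-q$ contribute $O(\eta)$ to it, as maps from $\|\cdot\|_1$ to $\|\cdot\|_0$. Hence Eq. (B4) reads $q=F(q)+O(\eta)$. The estimate holds in $\|\cdot\|_1$, together with its derivative, on bounded sets.

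The limiting map $F$ takes values of the form $\phi a$ with $a$ even, and

$$
F(\phi a)=\phi\,\frac{2a+a*a-2Ma}{1+|y|}.
$$

It has the fixed point $\phi a_0$. To apply the implicit function theorem, it suffices to invert, on even functions,

$$
b\mapsto\frac{(\frac13+|y|)\,b-2a_0*b+2a_0\int b\,dy}{1+|y|}.\tag{B6}
$$

This is an invertible multiplication plus a compact operator, so we need only exclude a null vector. Apply $9-\partial_y^2$ to the numerator and use $(9-\partial_y^2)a_0=6\delta(y)$. For $y>0$, the function $f=(y+\frac13)b$ must satisfy

$$
f''=\Big(9-\frac{12}{y+1/3}\Big)f .
$$

Up to a factor, the only decaying solution is $f=y(y+\frac13)e^{-3y}$, so $b\propto|y|a_0$. But for $b=|y|a_0$ the numerator at $y=0$ equals $-\frac19+\frac49\ne0$. There is therefore no null vector, and Eq. (B4) has a locally unique solution with $\|q-\phi a_0\|_1=O(\eta)$.

This solution is nonnegative. For any fixed $Y$ and small $\eta$, the estimate gives $I_s>0$, and $m>0$ for $|y|\le Y$. For $|y|>Y$, keep only the quadratic and cubic gain terms on the right of the stationary equation. These have positive kernels.

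The operator on the left, acting on $q$, differs from $\mathcal A-\mathcal G$ by $O(\eta)$ and retains a positive coupling between $\pm x$. For large $Y$ it has a positive inverse of norm at most $C/(\eta Y)$, because $1-h\ge\eta Y$. The negative part $m^-$ of $m$ then satisfies $\|m^-\|_0\le(C/Y)\|m^-\|_0$, so it vanishes. This proves Eq. (9).

For Eq. (14), write $\mathcal L=\mathcal L_c+\eta\mathcal V$ on square-integrable spectra, where $\mathcal L_c$ belongs to the static state at threshold. At each $|x|$, the top eigenvalue of $\mathcal L_c$ is simple and equals $-\Gamma|x|+O(x^2)$. It is negative for $x\neq0$, and the rest of the spectrum stays away from zero. For $z>0$ it follows that

$$
(z-\mathcal L_c/\eta)^{-1}=\frac{P}{z+\Gamma|y|}+O(\eta),
$$

where $P$ is the orthogonal projector onto functions $\phi(\mathbf r)b(y)$ with $b$ even.

By Young's inequality $\mathcal V$ is uniformly bounded. On even $\Delta$, the kernel estimate above gives

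$$
\mathcal V\Delta=2\kappa_cI^2\Delta+6\kappa_cI\phi\,\big(a_0*\Delta-\tfrac23\Delta\big),
$$

with an $L^2$ error of at most $C\eta\|(1+|y|)\Delta\|$. By Eq. (5), $P\mathcal VP$ acts at leading order as $b\mapsto\Gamma(-\frac13b+2a_0*b)$.

For large fixed $z$, the Neumann series now shows that the resolvent of $\mathcal L/\eta$ differs in norm by $O(\eta)$ from that of $\Gamma$ times the operator in Eq. (13), extended by zero off the range of $P$. Both operators are self-adjoint, after absorbing $\rho^{1/2}$ into $\Delta$. The tops of their spectra therefore agree to $O(\eta)$.

A component of $\Delta$ proportional to $\delta(x)$ evolves independently under $-\mathcal A-\gamma(0)+3\kappa I_s^2$. The top eigenvalue of this operator is $-\eta\Gamma/3+O(\eta^2)$, so this component decays. Equation (14) follows.

## Appendix C: Convergence of the solutions of Eq. (8)

Let $A=a(0,s)$. Equation (8) preserves positivity and gives

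$$
\dot M=M(1-M)-\int|y|\,a\,dy,\qquad\dot A=A(1-2M)+\int a^2dy.\tag{C1}
$$

Hence $M$ is bounded by a constant $\bar M$, and the solution exists for all $s\geq0$.

For $y>0$ we have $a*a=\int_0^\infty K(y,z)a(z)\,dz$, where $K=a(y-z)$ for $z<y$ and $K=2a(z-y)$ for $z>y$. Let $R=-\partial_y\ln a$. For any function $r(s)$, put $v=(R-r)a=-\partial_ya-ra$. Differentiating Eq. (8) in $y$ gives

$$
\partial_sv=(1-y-2M)v+\int_0^\infty K(y,z)v(z)\,dz+(1-A-\dot r)\,a.\tag{C2}
$$

If $\dot r=1-A$, this is a linear equation in $L^1$ with a bounded positive integral operator. It therefore preserves the sign of $v$. Consequently $R_-=\inf R$ increases at a rate of at least $1-A$, and $R_+=\sup R$ at a rate of at most $1-A$.

In particular, $R_+-R_-$ never exceeds its initial value $w_0$. The mean of $R$ weighted by $a$ is $2A/M$, so

$$
R_-\le2A/M\le R_+,\qquad R_-\ge-w_0.\tag{C3}
$$

We first show that $A$ stays away from zero. While $A\le1/4$, $R_-$ grows at a rate of at least $3/4$, and so exceeds 2 after a bounded time. From then on $M\le A\le1/4$, and $A$ increases by Eq. (C1). Before that, $\dot A\ge-2\bar MA$. Thus $A\ge A_*>0$ at all times.

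Next, $R_+$ is bounded. Let $R_1=\max[4+w_0,R_+(0)]$. While $R_+\ge R_1$ we have $R_-\ge4$. This implies $A\ge2M$ and $\int|y|a\,dy\le M/4$, hence $\dot M\ge M(\frac34-M)$. At the start of such an interval $M\ge2A_*/R_1$. After a bounded time, therefore, $M\ge1/2$ and $A\ge1$, and $R_+$ stops growing. Thus $|R|\le B$ for some constant $B$.

A minorization of Doeblin's type now shows that $R$ becomes uniform. The bound on $R$ gives $K(y,z)\ge a(y)e^{-Bz}$. Let $r_\pm$ start from $R_\pm(0)$ and solve

$$
\dot r_\pm=1-A+\int_0^\infty e^{-Bz}[R(z)-r_\pm]\,a(z)\,dz.\tag{C4}
$$

With this choice, Eq. (C2) has no source term and has the nonnegative kernel $K(y,z)-a(y)e^{-Bz}$. Hence $r_-\le R\le r_+$. The gap $w=r_+-r_-$ obeys

$$
\dot w=-w\int_0^\infty e^{-Bz}a\,dz\le-\frac{A_*}{2B}\,w,
$$

so it decays exponentially.

By Eq. (C3), $A$ and $W=1/r_-$ eventually stay in a compact set of positive values. There $M=2AW+O(w)$, $\int a^2dy=A^2W+O(w)$ and $\dot r_-=1-A+O(w)$. The pair $(\tilde M,W)$, with $\tilde M=2AW$, thus obeys Eq. (11) up to terms $O(w)$. Volterra's function

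$$
U=\tilde M-\tfrac23\ln\tilde M+2\big(W-\tfrac13\ln W\big)
$$

satisfies

$$
\dot U=-\big(\tilde M-\tfrac23\big)^2-2\big(W-\tfrac13\big)^2+O(w).
$$

On the compact set, $U-\min U$ is comparable to the squared distance from $(\frac23,\frac13)$. It follows that $A\to1$ and $R\to3$, uniformly in $y$ and exponentially in $s$. Hence $a\to e^{-3|y|}$ exponentially fast in $L^1$.
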